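\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Quantization and a priori bounds for normalized solutions]{Quantization and a priori bounds for positive normalized solutions of mass supercritical Schr\"odinger equations}
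\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Schr\"odinger equations, normalized solutions, gradient estimates, a priori bounds.}
\subjclass[2020]{35J61, 35B45, 35B50, 35Q55.}

\begin{document}

\begin{abstract}
We study all positive solutions of
\[
-\Delta u+V(x)u+\la u=u^{p-1}\qquad\text{in }\R^N
\]
with $\|u\|_2=\rho$ and $2+\frac4N<p<2^*$, assuming no bound on the energy or the Morse index. We prove that the frequency is quantized: $\la$ is within a distance, independent of $\rho$, of the frequency of $k$ free solitons with total mass $\rho^2$, for some integer $k$. For fixed $\rho$ and large $\la$ the solution is close to a sum of $k$ separated solitons. For star-shaped long range wells, and for the Dirichlet problem in strictly star-shaped domains, there are no positive solutions of large mass. The proofs rest on a sharp gradient estimate for the positive entire solutions of $-\Delta v+v=v^{p-1}$, with equality only for the ground state.
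\end{abstract}

\maketitle

\section{Introduction}
We consider the set of all solutions $(u,\la)\in H^1(\R^N)\times\R$ of
\begin{equation}\label{main}
\left\{\begin{aligned}
&-\Delta u+V(x)u+\la u=u^{p-1}\qquad\text{in }\R^N,\\
&u>0,\quad \int_{\R^N}u^2\,dx=\rho^2,
\end{aligned}\right.
\end{equation}
where $N\ge2$, $V$ is a bounded potential and $2+\frac4N<p<2^*$. As usual $2^*=\frac{2N}{N-2}$, and $2^*=\infty$ if $N=2$. The number $\rho$ is given and the frequency $\la$ is unknown. These \emph{normalized solutions} yield standing waves of the nonlinear Schr\"odinger equation. They are the positive critical points of
\[
F(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+V(x)u^2\big)dx-\frac1p\int_{\R^N}|u|^pdx
\]
on the sphere $\|u\|_2=\rho$.

If $V\equiv0$ there is one solution up to translations \cite{K}, and it is of mountain pass type \cite{J}. For $V\ge0$ vanishing at infinity, Bartsch, Molle, Rizzi and Verzini \cite{BMRV} found a solution by a linking argument, under explicit bounds on $V$ and $|x|V$. Further existence results are in \cite{MRV} for negative potentials, in \cite{BQZ} via large domains, and in \cite{CJ} for radial potentials. Little is known about the whole solution set. The questions of which masses occur and how many solutions there are were raised in \cite[Remark 2.3]{BMRV}. The situation is similar on bounded domains. The masses of positive solutions are bounded in a ball \cite{NTV}, whereas in general domains this was proved for solutions of bounded Morse index \cite{PV}.

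The difficulty appears when $\la\to\infty$. The function
\begin{equation}\label{scal}
v(x)=\la^{-\frac1{p-2}}u\big(x/\sqrt\la\big)
\end{equation}
solves a small perturbation of
\begin{equation}\label{lim}
-\Delta v+v=v^{p-1}\qquad\text{in }\R^N,
\end{equation}
but for fixed $\rho$ its $L^2$-norm tends to infinity. The usual splitting lemma does not apply, and any positive entire solution of \eqref{lim} could be a local limit. There are many of these: the constant $1$, the ground states of lower dimension, and the solutions of Dancer \cite{D} and Malchiodi \cite{Ma}. A bound on the Morse index rules them out \cite{EP,PV}. It also rules out the solutions with many peaks, which do exist \cite{KW,DY}.

In this paper we describe the solutions with large frequency without any such bound. The main tool is a sharp pointwise estimate: every positive solution of \eqref{lim} lies below the maximum of the ground state, and at each level it is at most as steep as the ground state. We then show that the Pohozaev functional equals the integral of the defect in this estimate against a positive weight. Hence the Pohozaev identity, used in \cite{BMRV} to bound Palais--Smale sequences, also measures how far an arbitrary positive solution is from a sum of solitons.

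Our estimate is an analogue of Modica's inequality \cite{Mo}, whose model solution is one-dimensional. Gradient comparison with radial models goes back to Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ} for eigenfunctions; see \cite{AX} for nonlinear equations. The combination of compactness and the strong maximum principle follows \cite{CGS}. The passage from a sign of the defect to integrality is inspired by \cite{HT}. The weight is related to a function used by Serrin and Tang \cite{ST} in the uniqueness problem. Pohozaev identities on regions whose boundary avoids the peaks were used, for bounded energy, in \cite{CDS}. We have not found the estimate itself, or the consequences below, in the literature.

The results are stated in Section \ref{sec:res}. The gradient estimate is proved in Section \ref{sec:grad} and the quantization in Section \ref{sec:quant}. Sections \ref{sec:well} and \ref{sec:dom} deal with wells and with bounded domains. Appendix \ref{app} contains what we need about the radial equation. We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, and integrals without a domain are over $\R^N$. The letters $c,C$ denote positive constants which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

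\section{Statement of results}\label{sec:res}
Let $U=U(|x|)$ be the positive radial solution of \eqref{lim} in $H^1(\R^N)$, and set
\[
M_0=U(0),\qquad \rho_0=\|U\|_2,\qquad s=\frac N2-\frac2{p-2}.
\]
The condition $2+\frac4N<p<2^*$ means $0<s<1$, and \eqref{scal} gives $\|v\|_2^2=\la^s\rho^2$. For $V\equiv0$ the solution of \eqref{main} has frequency and energy
\[
\la_\rho=\Big(\frac{\rho_0}{\rho}\Big)^{2/s},\qquad m_\rho=\frac{s}{2(1-s)}\,\la_\rho\rho^2 .
\]
Thus $k$ free solitons which share the mass $\rho^2$ equally have frequency $k^{1/s}\la_\rho$ and total energy $k^{1/s}m_\rho$.

We use two assumptions. Neither involves smallness or symmetry.
\begin{itemize}
\item[$(V_1)$] $V$ is Lipschitz continuous and $[V]:=\|V\|_\infty+\|x\cdot\nabla V\|_\infty+\|\nabla V\|_\infty^{2/3}<\infty$.
\item[$(V_2)$] $V$ is Lipschitz continuous, $V(x)\to0$ as $|x|\to\infty$, and there are $\ell,m>0$ such that, with $\omega(r)=r^\ell(1+r)^{-\ell-m-1}$,
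\[
|\nabla V(x)|\le C\omega(|x|),\qquad x\cdot\nabla V(x)\ge c|x|\,\omega(|x|)\qquad\text{a.e.}
\]
\end{itemize}
Assumption $(V_1)$ allows any sign of $V$. Assumption $(V_2)$ implies $(V_1)$ and describes a star-shaped well which decays like $-|x|^{-m}$.

\begin{theorem}\label{thm:quant}
Let $2+\frac4N<p<2^*$. There is $C=C(N,p)$ with the following property. If $V$ satisfies $(V_1)$, $\rho>0$ and $(u,\la)$ solves \eqref{main}, then for some integer $k\ge0$
\[
\big|\la-k^{1/s}\la_\rho\big|\le C[V],\qquad \big|F(u)-k^{1/s}m_\rho\big|\le C[V]\rho^2 .
\]
\end{theorem}

\begin{corollary}\label{cor:split}
Assume $(V_1)$ and let $(u_n,\la_n)$ be solutions of \eqref{main} with bounded $\rho_n$ and $\la_n\to\infty$. For large $n$ the integer in Theorem \ref{thm:quant} can be taken to be the number $k_n$ of local maximum points of $u_n$. The local maximum points $y_n^j$ of the rescaled functions $v_n$ satisfy
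\[
\Big\|v_n-\sum_{j=1}^{k_n}U(\cdot-y_n^j)\Big\|_\infty\to0,\qquad |y_n^i-y_n^j|\ge c\log\la_n\quad(i\ne j).
\]
\end{corollary}

For wells only one peak is possible.

\begin{theorem}\label{thm:well}
Let $2+\frac4N<p<2^*$ and assume $(V_2)$.

a) There are $\bar\la,C$, independent of $\rho$, such that every solution of \eqref{main} with $\la\ge\bar\la$ has exactly one local maximum point. This point is within $C\la^{-1/2}$ of the origin, and $|\la-\la_\rho|\le C$.

b) If $m<1$, there is $\bar\rho$ such that \eqref{main} has no solution for $\rho>\bar\rho$.
\end{theorem}

The method also applies to the Dirichlet problem
\begin{equation}\label{dir}
-\Delta u+\la u=u^{p-1},\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}

\begin{theorem}\label{thm:dom}
Let $2<p<2^*$ and let $\Omega$ be a smooth bounded domain whose outer normal satisfies $x\cdot\nu>0$ on $\partial\Omega$. There are $K\in\mathbb N$ and $c>0$ such that the following holds. If $(u_n,\la_n)$ solve \eqref{dir} and $\la_n\to\infty$, then along a subsequence there are $k\le K$ and points $x_n^1,\dots,x_n^k\in\Omega$, at distance at least $c$ from each other and from $\partial\Omega$, such that
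\[
v_n-\sum_{j=1}^kU\big(\cdot-\sqrt{\la_n}\,x_n^j\big)\to0\qquad\text{in }L^2(\R^N)\cap L^\infty(\R^N).
\]
If $p\ge2+\frac4N$, the $L^2$-norms of all solutions of \eqref{dir}, for all $\la\in\R$, are bounded.
\end{theorem}

All these results depend on the next one. Define $\Psi:(0,M_0]\to[0,\infty)$ by $\Psi(U(r))=U'(r)^2$.

\begin{theorem}\label{thm:grad}
Let $2<p<2^*$ and let $v\in C^2(\R^N)$ be any positive solution of \eqref{lim}. Then
\[
v\le M_0\qquad\text{and}\qquad|\nabla v|^2\le\Psi(v)\qquad\text{in }\R^N.
\]
If equality holds at one point in either inequality, then $v$ is a translate of $U$.
\end{theorem}

\begin{remark}
a) Adding a constant to $V$ shows that the order $[V]$ of the error in Theorem \ref{thm:quant} is optimal. Since $1/s>1$, the gaps between the numbers $k^{1/s}\la_\rho$ tend to infinity. So for each fixed $\rho$ most large numbers are not frequencies of solutions. The value $k=0$ accounts for $|\la|\le C[V]$.

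b) Near a strict local maximum of $V$ there are solutions with any given number of peaks when $\la$ is large \cite{KW}. The same holds in domains with nontrivial topology \cite{DY}. Thus every $k$ occurs in Theorem \ref{thm:quant}, and the bounds on the number of peaks in Theorems \ref{thm:well} and \ref{thm:dom} need a geometric hypothesis.

c) An example for $(V_2)$ is $V=-(1+Q)^{-m/2}$, where $Q\in C^1(\R^N)$ is homogeneous of degree $2$ and positive away from $0$. The restriction $m<1$ in Theorem \ref{thm:well} b) is used only for bounded $\la$. We do not know whether it can be removed.

d) Theorem \ref{thm:dom} removes the Morse index assumption of \cite{PV} for positive solutions in strictly star-shaped domains. Positivity is essential, since in a ball there are solutions of every mass if they may change sign \cite{So}.
\end{remark}

\section{Proof of Theorem \ref{thm:grad}}\label{sec:grad}

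\subsection{A Bochner identity}
Put $f(t)=t^{p-1}-t$ and $H(t)=\frac1pt^p-\frac12t^2$. For $M\ge M_0$ let $U_M$ be the radial solution of $-\Delta U_M=f(U_M)$ with $U_M(0)=M$. If $M>M_0$, then $U_M$ has a first zero $R_M$ and $U_M'<0$ on $(0,R_M]$; see Appendix \ref{app}. We set $R_{M_0}=\infty$.

Write $U_M(r)=\Phi_M(r^2/2)$. The function $\Phi=\Phi_M$ solves
\begin{equation}\label{ode}
2\xi\Phi''+N\Phi'+f(\Phi)=0 .
\end{equation}
It is analytic at $\xi=0$ and $\Phi'(0)=-f(M)/N<0$. Hence it extends to a solution with $\Phi'<0$ on $[-\xi_0,R_M^2/2)$ for some $\xi_0>0$. We define
\[
g_M=\Phi_M^{-1},\qquad \Psi_M=2g_M\,(\Phi_M'\circ g_M)^2,\qquad \kappa_M=-\Phi_M''/\Phi_M'.
\]
Then $\Psi_M(U_M)=(U_M')^2$ and $\Psi_{M_0}=\Psi$. For $M>M_0$ the function $\Psi_M$ extends continuously to $0$, with $\Psi_M(0)>0$. In the next lemma we omit the index $M$.

\begin{lemma}\label{lem:boch}
Let $\si$ be Lipschitz and let $v>0$ solve $-\Delta v=f(v)-\si v$ in an open set, with values in the range of $\Phi$. Set
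\[
G=g(v),\qquad Y=|\nabla G|^2-2G=\frac{|\nabla v|^2-\Psi(v)}{\Phi'(G)^2},\qquad S=\si\,\frac{\Phi(G)}{\Phi'(G)} .
\]
Then $Y\in W^{2,q}_{loc}$ for all $q<\infty$ and, with $\kappa,\kappa'$ evaluated at $G$,
\begin{gather}
\Delta G=N+\kappa Y+S,\label{DG}\\
\cL Y:=\tfrac12\Delta Y-\kappa\nabla G\cdot\nabla Y-\big(\kappa+\kappa'|\nabla G|^2\big)Y=|D^2G-I|^2+S+\nabla G\cdot\nabla S .\label{LY}
\end{gather}
\end{lemma}

\begin{proof}
Elliptic regularity gives $v\in W^{3,q}_{loc}$. By \eqref{ode},
\[
\Phi'\Delta G+\Phi''|\nabla G|^2=\Delta v=2G\Phi''+N\Phi'+\si\Phi,
\]
which is \eqref{DG}. Moreover
\[
\tfrac12\Delta Y=|D^2G|^2+\nabla G\cdot\nabla\Delta G-\Delta G=|D^2G-I|^2+(\Delta G-N)+\nabla G\cdot\nabla\Delta G .
\]
Inserting \eqref{DG} yields \eqref{LY}.
\end{proof}

\subsection{Sliding the radial solutions}
By \cite[Theorem 2.1]{PQS} the nonnegative solutions of \eqref{lim} are uniformly bounded. They therefore form a translation invariant compact set in $C^2_{loc}(\R^N)$, and the set $\mathcal K$ of all their values $(v(x),|\nabla v(x)|^2)$ is compact.

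We first make an observation, for $M\ge M_0$. Suppose that a positive solution satisfies $v\le M$ and $|\nabla v|^2\le\Psi_M(v)$, with equality in the latter at some point. Then $Y\le0$, $\cL Y\ge0$, and $Y$ has a zero. The strong maximum principle gives $Y\equiv0$, so $D^2G\equiv I$ by \eqref{LY}. Together these mean
\begin{equation}\label{rigid}
g_M(v(x))=\tfrac12|x-y|^2\qquad\text{for some $y$ and all }x\in\R^N.
\end{equation}
If $M>M_0$ this is impossible, because $g_M<R_M^2/2$.

Now let
\[
\mathcal M=\{M>M_0:\ t<M\text{ and }X<\Psi_M(t)\text{ for all }(t,X)\in\mathcal K\}.
\]
This set is open, since $\Psi_M(t)$ is jointly continuous.

It contains all large $M$. Indeed, as $M\to\infty$ the functions $M^{-1}U_M(M^{1-p/2}r)$, continued beyond their first zero with the odd extension of $f$, converge in $C^1_{loc}$ to the radial solution of $-\Delta Z=|Z|^{p-2}Z$ with $Z(0)=1$. Since $p<2^*$, this solution has a first zero, with nonzero slope. Hence $M^{-p}\Psi_M(t)$ tends to a positive constant, uniformly for bounded $t$.

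Finally, $\mathcal M$ is closed in $(M_0,\infty)$. At a limit point $M$ the inequalities hold in the weak form on $\mathcal K$. If $M\notin\mathcal M$, then $X=\Psi_M(t)$ for some $(t,X)\in\mathcal K$; this includes the case $t=M$. The corresponding solution is not identically zero, as $\Psi_M(0)>0$, so it is positive. This contradicts the observation.

Thus $\mathcal M=(M_0,\infty)$, and letting $M\to M_0$ gives the two inequalities. If $v(x)=M_0$, then $\nabla v(x)=0=\Psi(M_0)$. So in both equality cases \eqref{rigid} holds with $M=M_0$, that is, $v=U(\cdot-y)$. \qed

\section{Proof of Theorem \ref{thm:quant}}\label{sec:quant}

From now on $M=M_0$. We extend $\Phi$ from $[-\xi_0,\infty)$ to a smooth bijection $\R\to(0,\infty)$ with $\Phi'<0$. This extends $g$ and $\Psi$ to $(0,\infty)$, and
\begin{equation}\label{above}
t-M_0\le C_\La\big(X-\Psi(t)\big)\qquad\text{for }M_0\le t\le\La,\ X\ge0 .
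\end{equation}
For a positive function $v$ we write
\[
P=|\nabla v|^2-\Psi(v),\qquad P_\pm=\max\{\pm P,0\},\qquad T(v)=\int\Big(\frac{N-2}2|\nabla v|^2-NH(v)\Big).
\]

We use three standard facts on positive solutions of $-\Delta v+a(x)v=v^{p-1}$ in $\R^N$ with $\|a\|_\infty\le\La$.
\begin{itemize}
\item[(F1)] If $v\in H^1(\R^N)$, then $v(x)\to0$ as $|x|\to\infty$, and $v\le C_\La$ by the blow-up argument of \cite{GS}.
\item[(F2)] If $v\le\La$, then $\|v\|_{C^{1,1/2}(B_1(x))}\le C_\La v(x)$ by Harnack's inequality. In particular $|\nabla\log v|\le C$ and $|P|\le Cv^2$.
\item[(F3)] If $v\le\La$ and $a-v^{p-2}\ge a_0>0$ outside a closed set $\cP$, then $v(x)\le Ce^{-c\dist(x,\cP)}$, by comparison on balls.
\end{itemize}

\subsection{Stability of the gradient estimate}
We consider
\begin{equation}\label{pert}
-\Delta v+(1+\si)v=v^{p-1}\ \text{ in }\R^N,\qquad 0<v\le\La,\qquad \|\si\|_{W^{1,\infty}}\le\La .
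\end{equation}

\begin{proposition}\label{prop:stab}
Let $0<\gamma<2$. There are $\delta,C>0$, depending on $N,p,\gamma,\La$, such that every solution of \eqref{pert} satisfies
\[
P(x)\le Cv(x)^\gamma\,\esssup_{y\in\R^N}\ e^{-\delta|x-y|}\,v(y)^{2-\gamma}\big(|\si(y)|+|\nabla\si(y)|\big)\qquad\text{for all }x\in\R^N.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} For every $\eps>0$ there are $R>0$ and $\eps'\in(0,\eps)$ such that
\begin{equation}\label{soft}
\|\si\|_{L^\infty(B_R(x))}\le\eps'\quad\Longrightarrow\quad v(x)<M_0+\eps\ \text{ and }\ P(x)<\eps v(x)^2 .
\end{equation}
Otherwise there are solutions $v_n$ violating the conclusion at $x=0$, with $\si_n\to0$ locally uniformly. We pass to a subsequence. If $v_n(0)$ has a positive limit, then $v_n$ converges in $C^1_{loc}$ to a positive solution of \eqref{lim}, and Theorem \ref{thm:grad} gives a contradiction. If $v_n(0)\to0$, then by (F2) the functions $v_n/v_n(0)$ converge in $C^1_{loc}$ to a positive entire solution of $\Delta Z=Z$. Such a function is the integral of $e^{x\cdot e}$ against a positive measure on the unit sphere \cite{CL}, so $|\nabla Z|\le Z$. As $\Psi(t)/t^2\to1$ for $t\to0$, this is again a contradiction.

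\emph{Step 2.} Let $\theta$ be the function of Lemma \ref{lem:super}, extended to a smooth positive function on $\R$. Define $G,Y$ as in Lemma \ref{lem:boch}. Then $Y_+/\theta(G)\asymp P_+/v^\gamma\le Cv^{2-\gamma}$. Fix $x_0$ with $P(x_0)>0$ and put $\zeta(x)=\exp\big(\delta\sqrt{1+|x-x_0|^2}\big)$, where $\delta\le1$. The function $Y/(\theta(G)\zeta)$ attains a maximum $A>0$ at some point $x_1$. It suffices to prove
\begin{equation}\label{Abound}
A\le C\esssup_{\R^N}\,\zeta^{-1}v^{2-\gamma}\big(|\si|+|\nabla\si|\big).
\end{equation}
Let $\eps$ be small, to be fixed below, and take $R,\eps'$ from Step 1. If $|\si|>\eps'$ somewhere in $B_R(x_1)$, then \eqref{Abound} follows from $A\le Cv(x_1)^{2-\gamma}/\zeta(x_1)$ and (F2).

Otherwise \eqref{soft} applies at $x_1$. Write $\br G=1+|G|$. By \eqref{asym}, in a neighborhood of $x_1$ we have
\[
G>-\xi_0,\qquad 0<Y\le C\eps\br G,\qquad|\nabla G|\le C\br G^{1/2},\qquad |S|\le C\eps\br G^{1/2}.
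\]
Here and in the next two displays the constants depend only on $N,p,\gamma$. From \eqref{DG} and $|\nabla G|^2=2G+Y$ we obtain
\[
\cL[\theta(G)]=(\cL_0\theta)(G)+Y\big(\tfrac12\theta''-\tfrac12\kappa\theta'-\kappa'\theta\big)+\tfrac12\theta'S\le(-c+C\eps)\,\theta(G),
\]
where $\cL_0$ is defined in \eqref{L0}. Since $|\nabla[\theta(G)]|\le C\theta(G)$ and $|\kappa\nabla G|\le C$, it follows that
\[
\cL[\theta(G)\zeta]\le(-c+C\eps+C\delta)\,\theta(G)\zeta\le-\tfrac c2\,\theta(G)\zeta
\]
once $\eps$ and $\delta$ are fixed small. On the other hand $(\Phi/\Phi')'=1+\kappa\Phi/\Phi'$ is bounded, so \eqref{LY} gives
\[
\cL Y\ge-C\br G\big(|\si|+|\nabla\si|\big)\qquad\text{a.e. near }x_1 .
\]
The function $Y-A\theta(G)\zeta$ belongs to $W^{2,q}$ near $x_1$, with $q>N$, and has the maximum value $0$ at $x_1$. By Bony's maximum principle \cite{B}, the essential lower limit of $\cL[Y-A\theta(G)\zeta]$ at $x_1$ is not positive. As $\br G/\theta(G)\asymp v^{2-\gamma}$, we obtain \eqref{Abound}.
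\end{proof}

The negative part of $P$ is controlled by the Pohozaev functional $T$. Let $\phi$ and $w$ be the functions of Lemma \ref{lem:w}. For $0<t\le\La$, $X\ge0$ and $P=X-\Psi(t)$ we claim that
\begin{equation}\label{point}
\frac{N-2}2X-NH(t)\ge\phi'(t)X-f(t)\phi(t)+cP_--CP_+ .
\end{equation}
Indeed, the left-hand side minus $\phi'X-f\phi$ equals $-wP+(f\phi-NH-w\Psi)$. For $t\le M_0$ the bracket vanishes and $w\asymp1$. For $t>M_0$ the bracket is $O(t-M_0)$, and \eqref{above} applies.

If $v\in H^1(\R^N)$ solves \eqref{pert}, then
\[
\dive(\phi(v)\nabla v)=\phi'(v)|\nabla v|^2-f(v)\phi(v)+\si v\phi(v).
\]
Integrating \eqref{point} therefore yields
\begin{equation}\label{coer}
c\int|P|\le T(v)+C\int P_++C\int|\si|v^2 .
\end{equation}

\subsection{A splitting lemma without energy bounds}
Fix $t_0,r_0$ by $t_0^{p-2}=\frac14$ and $U(r_0)=t_0$.

\begin{lemma}\label{lem:split}
Let $v_n\in H^1(\R^N)$ solve \eqref{pert} with $\|\si_n\|_{W^{1,\infty}}\to0$ and $\int|P_n|\to0$. For large $n$ the function $v_n$ has finitely many local maximum points $y_n^1,\dots,y_n^{k_n}$, and
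\begin{enumerate}
\item $v_n(y_n^j+\cdot)\to U$ in $C^2_{loc}(\R^N)$, uniformly in $j$;
\item $\{v_n\ge t_0\}\subset\bigcup_jB_{r_0+1}(y_n^j)$;
\item $\int|P_n|\ge c\exp(-C|y_n^i-y_n^j|)$ for $i\ne j$;
\item $\|v_n-\sum_jU(\cdot-y_n^j)\|_\infty\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $v_n(x_n)\ge t_0$. A subsequence of $v_n(x_n+\cdot)$ converges in $C^2_{loc}$ to a positive solution of \eqref{lim} with $P\equiv0$. By Theorem \ref{thm:grad} the limit is $U(\cdot-y)$, and $|y|\le r_0$. At a local maximum point we have $v_n^{p-2}\ge1+\si_n$, hence $v_n>t_0$. The only critical point of $U$ is $0$, and it is a nondegenerate maximum. This proves (1) and (2), and shows that the least distance between local maximum points tends to infinity. Their number is finite by (F1), and (4) follows from (1), (2) and (F3).

For (3) let $d=|y_n^i-y_n^j|$. Let $b$ be the supremum, over all paths from $y_n^i$ to $y_n^j$, of the minimum of $v_n$ on the path. Using the segment and (F2) we get $b\ge ce^{-Cd}$. Every path crosses $\partial B_{r_0+1}(y_n^i)$, so $b\le t_0$ by (1). The positive superlevel sets of $v_n$ are compact. By the mountain pass theorem there is $z$ with $v_n(z)=b$ and $\nabla v_n(z)=0$. Since $\Psi(t)\ge ct^2$ on $(0,1]$, (F2) gives $P_n\le-cb^2$ on a ball of fixed radius around $z$.
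\end{proof}

\subsection{Counting the peaks}
Let $(u,\la)$ solve \eqref{main}. The equation tested with $u$ and the Pohozaev identity read
\[
\|\nabla u\|_2^2+\la\rho^2=\|u\|_p^p-\int Vu^2,\qquad \|\nabla u\|_2^2=\frac{N(p-2)}{2p}\|u\|_p^p+\frac12\int x\cdot\nabla V\,u^2 .
\]
They imply $\big|F(u)-\frac s{2(1-s)}\la\rho^2\big|\le C[V]\rho^2$. So it suffices to prove the estimate for $\la$.

Testing the equation with $\varphi^2/u$, for $\varphi\in C_c^\infty(\R^N)$, gives
\begin{equation}\label{spec}
\la\ge-\inf\operatorname{spec}(-\Delta+V)\ge-\|V\|_\infty .
\end{equation}
Let $\eps_1=\eps_1(N,p)$ be small. If $\la\le[V]/\eps_1$ we take $k=0$. Otherwise $\eps:=[V]/\la<\eps_1$. The function $v$ in \eqref{scal} solves \eqref{pert} with $\si(x)=\la^{-1}V(x/\sqrt\la)$, and $|\si|$, $|\nabla\si|$, $|x\cdot\nabla\si|$ are bounded by $\eps$. Put $\mu=\|v\|_2^2$. Since $k^{1/s}\la_\rho=\la(k\rho_0^2/\mu)^{1/s}$, we have to find $k$ with
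\begin{equation}\label{goal}
|\mu-k\rho_0^2|\le C\eps\mu .
\end{equation}
If $\eps\mu\ge\eps_1$, then $k=\lceil\mu/\rho_0^2\rceil$ will do. So we assume $\eps\mu<\eps_1$.

\emph{Step 1: the defect is small.} Proposition \ref{prop:stab} with $\gamma=1$ and (F2) give
\[
P_+(x)\le C\eps\, v(x)\int e^{-\delta|x-y|}v(y)\,dy ,
\]
hence $\int P_+\le C\eps\mu$. The Pohozaev identity is $T(v)=-\frac12\int(N\si+x\cdot\nabla\si)v^2$. By \eqref{coer},
\begin{equation}\label{defect}
\int|P|\le C\eps\mu .
\end{equation}
Let $y^1,\dots,y^k$ be the local maximum points of $v$, and $r_1=r_0+1$. If $\eps_1$ is small, Lemma \ref{lem:split} shows that the balls $B_{2r_1}(y^j)$ are disjoint and that $G=g(v)$ is as close as we wish to $\frac12|x-y^j|^2$ in $C^2$ on each of them. Moreover the balls $B^j=B_{r_1}(y^j)$ cover $\{v\ge t_0\}$, and $k\le C\mu$.

\emph{Step 2: an integral which counts the peaks.} Choose $0\le\psi\in C_c^\infty(-\infty,r_0^2/2)$ with $I_\psi:=\int\psi(|x|^2/2)\,dx>0$. The map $\nabla G$ is a diffeomorphism of $B^j$ onto a set containing $B_{r_0}(0)$. Hence
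\[
I_\psi=\int_{B^j}\psi\big(\tfrac12|\nabla G|^2\big)\det D^2G=\int_{B^j}\psi\big(G+\tfrac12Y\big)\det D^2G .
\]
By \eqref{DG},
\[
|\det D^2G-1|\le|\Delta G-N|+C|D^2G-I|^2\le C\big(|Y|+\eps+|D^2G-I|^2\big).
\]
We multiply \eqref{LY} by a cut-off function and integrate by parts, so that no derivative falls on $Y$. This gives
\[
\int_{B^j}|D^2G-I|^2\le C\int_{B_{2r_1}(y^j)}\big(|Y|+\eps\big).
\]
On these balls $|Y|\le C|P|$, and $\psi(G)$ vanishes outside $\bigcup_jB^j$. Summing over $j$ and using \eqref{defect} we find
\begin{equation}\label{count}
\Big|\int\psi(G)-kI_\psi\Big|\le C\eps\mu .
\end{equation}

\emph{Step 3: comparison with the mass.} The function $\varphi(t)=t^2-\rho_0^2I_\psi^{-1}\psi(g(t))$ satisfies $\int\varphi(U)\,dx=0$. Define $\phi_1$ on $(0,M_0]$ by
\[
r^{N-1}U'(r)\phi_1(U(r))=\int_0^r\varphi(U(t))t^{N-1}dt=-\int_r^\infty\varphi(U(t))t^{N-1}dt .
\]
The first expression shows that $\phi_1(U(r))$ is a smooth function of $r^2$, so $\phi_1$ is smooth up to $M_0$. The second shows that $|\phi_1(t)|\le Ct$. Differentiating gives $\Psi\phi_1'-f\phi_1=\varphi$ on $(0,M_0]$, so $\phi_1'$ is bounded. We extend $\phi_1$ smoothly to $(0,\infty)$. By \eqref{above},
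\[
\dive(\phi_1(v)\nabla v)=\varphi(v)+\phi_1'(v)P+\si v\phi_1(v)+O(P_+).
\]
Integrating and using \eqref{defect} we get $\big|\int\varphi(v)\big|\le C\eps\mu$. Together with \eqref{count} this is \eqref{goal}, and Theorem \ref{thm:quant} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:split}]
Here $\eps\to0$ and $\eps\mu=[V]\rho_n^2\la_n^{s-1}\to0$, because $s<1$. So the three steps above apply. The remaining claims follow from \eqref{defect} and Lemma \ref{lem:split}.
\end{proof}

\section{Proof of Theorem \ref{thm:well}}\label{sec:well}

Now we compare the solution at each point with the ground state of the local frequency. The errors then involve only the gradient of the potential.

\begin{proposition}\label{prop:vir}
Let $\|a\|_{W^{1,\infty}}\le\La$ and $\liminf_{|x|\to\infty}a>0$. Let $\eta$ be a positive function with
\[
|\nabla a|\le\eta,\qquad\eta(y)\le(1+|x-y|)^\La\eta(x)\quad\text{for all }x,y.
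\]
Let $\chi\in C^1(\R^N,[0,1])$ be equal to $1$ outside a compact set, with $a\ge1/\La$ on $\supp\chi$. Then every positive solution $v\in H^1(\R^N)$ of $-\Delta v+av=v^{p-1}$ satisfies
\[
\int\chi\,(x\cdot\nabla a)\,v^2\le C\int e^{-c\dist(x,\supp\chi)}\eta v^2+C\int(1+|x|)|\nabla\chi|v^2,
\]
where $c,C$ depend only on $N,p,\La$.
\end{proposition}

\begin{proof}
By (F1)--(F3), $v$ and $\nabla v$ decay exponentially. Put
\[
e=\frac{N-2}2|\nabla v|^2+\frac N2av^2-\frac Npv^p .
\]
The local Pohozaev identity is
\begin{equation}\label{locpoh}
e+\frac12(x\cdot\nabla a)v^2=\dive\Big[x\Big(\frac12|\nabla v|^2+\frac a2v^2-\frac1pv^p\Big)-(x\cdot\nabla v)\nabla v\Big].
\end{equation}
On $\supp\chi$ set $b=a^{1/(p-2)}$, $t=v/b$, $X=b^{-p}|\nabla v|^2$ and $\hat P=X-\Psi(t)$. Then $e=b^p\big(\frac{N-2}2X-NH(t)\big)$ and
\[
\dive\big(b\,\phi(t)\nabla v\big)=b^p\big(\phi'(t)X-f(t)\phi(t)\big)+\big(\phi(t)-t\phi'(t)\big)\nabla b\cdot\nabla v .
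\]
So \eqref{point} gives
\begin{equation}\label{elow}
e\ge\dive\big(b\,\phi(t)\nabla v\big)-C\hat P_+-C\eta v^2 .
\end{equation}

Fix $x\in\supp\chi$. The function $y\mapsto b(x)^{-1}v\big(x+y/\sqrt{a(x)}\big)$ solves \eqref{pert}, with a larger $\La$ and with
\[
\si(y)=a(x)^{-1}a\big(x+y/\sqrt{a(x)}\big)-1 .
\]
Here $|\si(y)|+|\nabla\si(y)|\le C(1+|y|)^{\La+1}\eta(x)$. Proposition \ref{prop:stab} with $\gamma=1$, applied at $y=0$, and (F2) yield
\[
\hat P_+(x)\le C\eta(x)v(x)\int e^{-c|x-y|}v(y)\,dy .
\]
Using $2v(x)v(y)\le v(x)^2+v(y)^2$ and the assumption on $\eta$ we obtain
\[
\int\chi\hat P_+\le C\int e^{-c\dist(x,\supp\chi)}\eta v^2 .
\]
It remains to multiply \eqref{locpoh} and \eqref{elow} by $\chi$ and to integrate by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:well}]
We treat two ranges of $\la$ together.
\begin{itemize}
\item[(I)] $\la\ge\bar\la$, with $\bar\la$ large. We set $\eps=\la^{-1/2}$ and $a(x)=1+\eps^2V(\eps x)$, and define $v$ by \eqref{scal}.
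\item[(II)] $m<1$ and $\la\le\bar\la$. We set $\eps=1$, $a=\la+V$ and $v=u$.
\end{itemize}
In case (II) we have $V\le-c(1+|x|)^{-m}$, so $\inf\operatorname{spec}(-\Delta+V)<0$. By \eqref{spec}, $\la$ is bounded below by a positive constant.

In both cases there are uniform constants $a_0,R_0>0$ with $a\ge2a_0$ for $|x|\ge R_0$. The function $\eta(x)=C\eps^3\omega(\eps(1+|x|))$ is bounded and admissible in Proposition \ref{prop:vir}. Moreover $x\cdot\nabla a\ge0$, and $x\cdot\nabla a\ge c|x|\eta$ for $|x|\ge1$. Let
\[
\cP=\overline B_{R_0}\cup\{v^{p-2}\ge a_0\}.
\]
We claim that $\cP$ lies in a fixed ball.

We apply Proposition \ref{prop:vir} with $\chi\equiv1$ in case (I). In case (II) we use a fixed $\chi$ vanishing on $B_{R_0}$. Outside a fixed ball the term $C\eta v^2$ is absorbed by the left-hand side, and so
\begin{equation}\label{weight}
\int(1+|x|)\,\eta v^2\le C\eta(0).
\end{equation}

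Next suppose that $y\in\cP$, that $R=|y|$ is large, and that for some $R'$ and $L\ge1$
\begin{equation}\label{gap}
\big\{x:\big||x|-R'\big|\le2L\big\}\subset B_R\setminus\big(B_{R/2}\cup\cP\big).
\end{equation}
Take $\chi$ rising from $0$ to $1$ on $R'\le|x|\le R'+1$. By (F3), $v\le Ce^{-cL}$ where $\big||x|-R'\big|\le L$. For $|x|\le R'-L$ we have $\dist(x,\supp\chi)\ge L$. Hence
\[
\int\chi|x|\eta v^2\le C\int\chi\eta v^2+CR^Ne^{-cL}.
\]
We absorb the first term on the right and use $v\ge c$ on $B_1(y)$. This gives
\begin{equation}\label{far}
\eta(y)\le CR^Ne^{-cL}.
\end{equation}

In case (I), \eqref{weight} and (F2) show that $(1+|y|)^{1+\ell}\le C$ for all $y\in\cP$ with $|y|\le1/\eps$. If $\cP$ has points with $|y|>1/\eps$, take one of least norm $R$. Then \eqref{gap} holds with $L=R/10$, whereas $\eta(y)\ge cR^{-m-3}$. This contradicts \eqref{far} if $\bar\la$ is large.

In case (II), \eqref{weight} shows that $\cP\cap B_R$ contains at most $CR^m$ points at mutual distance at least $2$. So the set $\{|x|:x\in\cP\cap B_R\}$ is covered by $CR^m$ intervals of length $4$. If $y\in\cP$ and $R=|y|$ is large, \eqref{gap} therefore holds with $L=cR^{1-m}$. Since $\eta(y)\ge cR^{-m-1}$, this contradicts \eqref{far} again. The claim is proved.

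By (F3), $v\le Ce^{-c|x|}$ in both cases, so $\|v\|_2$ is bounded. In case (I) this gives $\rho^2\le C\la^{-s}$, and Corollary \ref{cor:split} applies as $\la\to\infty$. The local maximum points of $v$ lie in a fixed ball and are at distance at least $c\log\la$ from each other. Hence there is only one if $\bar\la$ is large, and a) follows. The bounds on $\|v\|_2$ in (I) and (II) together give b).
\end{proof}

\section{Proof of Theorem \ref{thm:dom}}\label{sec:dom}

Let $\la\ge1$ and $D=\sqrt\la\,\Omega$. Define $v$ by \eqref{scal} in $D$, and $v=0$ outside. The boundaries $\partial D$ are uniformly smooth, so $v+|\nabla v|\le C$ by the blow-up argument of \cite{GS}. Let $q=|\nabla v|$ on $\partial D$ and $\mathcal B=\int_{\partial D}q^2$. The Pohozaev identity gives
\begin{equation}\label{pohD}
T(v)=-\frac12\int_{\partial D}(x\cdot\nu)q^2\le-c\sqrt\la\,\mathcal B .
\end{equation}

We replace $v$ by an entire function. Let $\Gamma$ be the fundamental solution of $-\Delta+1$, and put
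\[
\bar v=\Gamma*v^{p-1},\qquad h=\bar v-v=\Gamma*(q\,dS)>0 .
\]
Then $\bar v\in H^1(\R^N)$ is bounded and solves the equation in \eqref{pert} with
\[
\si=\bar v^{p-2}\Big(1-\big(1-h/\bar v\big)^{p-1}\Big).
\]
As $\si$ is bounded, $|\nabla\bar v|\le C\bar v$.

We also have $|\nabla h|\le Ch$ a.e. Outside $D$ this holds because $h=\bar v$. At points of $D$ with $\dist(x,\partial D)\ge1$ it holds because $\Delta h=h$. At the other points of $D$, boundary estimates give $|\nabla v|\le C\bar v$. There the inequality $\int_{B_2(x)}\Gamma(y-z)\,dy\le C\Gamma(x-z)$ gives
\[
h(x)\ge c\int_{B_2(x)\setminus D}\bar v\ge c\,\bar v(x).
\]
It follows that
\begin{equation}\label{sigD}
|\si|+|\nabla\si|\le C\bar v^{p-3}h .
\end{equation}
Below, $P$ refers to $\bar v$.

\emph{Step 1: the errors are bounded by $\mathcal B$.} Since $h=\bar v$ on $\partial D$ and $\sup_z\int_{\partial D}\Gamma(z-\cdot)\le C$, Schur's test yields
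\begin{equation}\label{ID}
\int v^{p-1}h=\int_{\partial D}\bar vq=\int_{\partial D}\int_{\partial D}\Gamma(z-z')q(z)q(z')\le C\mathcal B .
\end{equation}
Choose $\gamma\in(0,1)$ such that $\beta=p-1-\gamma>1$. By Proposition \ref{prop:stab}, \eqref{sigD} and $|\nabla\log(\bar v^\beta h)|\le C$ we have
\[
P_+(x)\le C\int e^{-\delta|x-y|}\bar v(y)^\beta h(y)\,dy .
\]
Fix $\alpha\in(1,\beta)$ so close to $1$ that $\Gamma^\alpha\in L^1(\R^N)$. H\"older's inequality gives $\bar v^\beta\le C\,\Gamma^\alpha*v^{p-1}$. The kernel $\Gamma^\alpha$ is integrable and decays at the exponential rate $\alpha>1$, so $\Gamma^\alpha*\Gamma\le C\Gamma$. Hence $\Gamma^\alpha*h\le Ch$, and
\begin{equation}\label{errD}
\int P_++\int|\si|\bar v^2\le C\int\bar v^\beta h\le C\int v^{p-1}h\le C\mathcal B .
\end{equation}

\emph{Step 2: comparison of $T(\bar v)$ and $T(v)$.} We have $\int(|\nabla\bar v|^2+\bar v^2)=\int v^{p-1}\bar v$ and $\int(|\nabla v|^2+v^2)=\int v^p$. As $v\le\bar v$, it follows that
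\[
T(\bar v)-T(v)\le\frac{N-2}2\int v^{p-1}h+2\int\bar vh .
\]
Now $\int\bar vh=\int_{\partial D}q\,(\Gamma*\Gamma*v^{p-1})$ and $(\Gamma*\Gamma)(x)\le C(1+|x|)\Gamma(x)$. We split this kernel at $|x|=L\ge1$ and use \eqref{ID}:
\begin{equation}\label{TD}
T(\bar v)-T(v)\le CL\mathcal B+Ce^{-L/2}\la^{\frac{N-1}2}.
\end{equation}

\emph{Step 3: conclusion.} We insert \eqref{pohD}, \eqref{errD} and \eqref{TD} into \eqref{coer} and choose $L=c'\sqrt\la$ with $c'$ small. For large $\la$ this gives
\[
\int|P|+\mathcal B\le Ce^{-c\sqrt\la}.
\]
Since $q\le C$, H\"older's inequality on $\partial D$ yields $\|h\|_\infty\le Ce^{-c\sqrt\la}$. By \eqref{sigD}, $\|\si\|_{W^{1,\infty}}\le C\|h\|_\infty^{\min\{1,p-2\}}\to0$.

So Lemma \ref{lem:split} applies to $\bar v$, and its local maximum points are at distance at least $c\sqrt\la$ from each other. They are also at distance at least $c\sqrt\la$ from $\R^N\setminus D$, because $\bar v=h$ there and $|\nabla\log\bar v|\le C$. Their number is therefore bounded by some $K$. Lemma \ref{lem:split} (4) gives the convergence in $L^\infty$, and (F3) then gives it in $L^2$.

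In particular $\|u\|_{L^2(\Omega)}^2\le C\la^{-s}$ for large $\la$, and $s\ge0$ if $p\ge2+\frac4N$. The remaining values of $\la$ lie in a bounded interval, since $\la>-\la_1(\Omega)$. For these the solutions are bounded by \cite{GS}. \qed

\appendix
\section{The radial equation}\label{app}

Let $2<p<2^*$. We use the following results of Kwong \cite{K}.
\begin{itemize}
\item For every $M>M_0$ the solution $U_M$ has a first zero $R_M$, and $U_M'<0$ on $(0,R_M]$.
\item The function $z=\partial_MU_M|_{M=M_0}$ changes sign exactly once, and $z(r)\to-\infty$ as $r\to\infty$.
\end{itemize}
Also $U'<0$ for $r>0$. Standard ODE asymptotics give, as $r\to\infty$,
\[
U\sim c\,r^{-\frac{N-1}2}e^{-r},\qquad U'/U\to-1,\qquad z\sim-c\,r^{-\frac{N-1}2}e^{r},\qquad z'/z\to1 .
\]
Let $\xi=r^2/2$ and $\br\xi=1+|\xi|$. The function $r\kappa=\frac Nr+\frac{f(U)}{U'}$ is bounded, and so is its $r$-derivative $\kappa+2\xi\kappa'$. Hence for $\xi\ge-\xi_0$
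\begin{equation}\label{asym}
|\Phi/\Phi'|\asymp\br\xi^{1/2},\qquad|\kappa|\le C\br\xi^{-1/2},\qquad|\kappa'|\le C\br\xi^{-1}.
\end{equation}

\begin{lemma}\label{lem:w}
Let $\phi=-(\frac12\Psi+H)/(\Phi'\circ g)$ and $w=\phi'-\frac{N-2}2$. On $(0,M_0]$ we have
\[
w\Psi=f\phi-NH,\qquad|\phi(t)|\le Ct,\qquad c\le w\le C .
\]
\end{lemma}

\begin{proof}
Let $E=\frac12(U')^2+H(U)$. Then $r^{N-1}U'\phi(U)=-r^NE$ and
\[
(r^NE)'=r^{N-1}\big(NH(U)-\beta_0(U')^2\big),\qquad \beta_0=\tfrac{N-2}2 .
\]
Differentiating the first relation gives the identity for $w\Psi$. As $r\to\infty$,
\[
E=(N-1)\int_r^\infty\frac{U'(t)^2}{t}\,dt\sim\frac{N-1}{2r}U^2 .
\]
So $\phi(t)/t\to\frac{N-1}2$ and $w(t)\to\frac12$ as $t\to0$. It remains to show that $w>0$ on $(0,M_0]$.

We have $w(1)\Psi(1)=-NH(1)>0$. For $t\ne1$ let
\[
B(t)=\frac{NH(t)}{tf(t)}=\frac Np-\frac{N(\frac12-\frac1p)}{t^{p-2}-1}.
\]
This function is increasing on $(0,1)$, where $B>\frac N2$, and on $(1,\infty)$. For a constant $\beta$ put $J_\beta=r^NE+\beta r^{N-1}UU'$. Then $J_\beta$ vanishes at $0$ and at $\infty$, and
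\begin{equation}\label{Jb}
J_\beta'=r^{N-1}\big[Uf(U)\big(B(U)-\beta\big)+(\beta-\beta_0)(U')^2\big].
\end{equation}
In particular $J_{\beta_0}'=r^{N-1}\big((\frac Np-\beta_0)U^p-U^2\big)$ changes sign exactly once, from positive to negative. Hence $J_{\beta_0}>0$ on $(0,\infty)$ and $B(M_0)>\beta_0$.

Fix $r>0$ with $U(r)\ne1$ and take $\beta=B(U(r))$. Then
\[
w(U(r))\,U'(r)^2=\frac{f(U(r))\,J_\beta(r)}{r^{N-1}|U'(r)|}.
\]
There are three cases.
\begin{itemize}
\item If $U(r)<1$, then \eqref{Jb} is positive on $(r,\infty)$, so $J_\beta(r)<0$.
\item If $U(r)>1$ and $\beta\ge\beta_0$, then \eqref{Jb} is positive on $(0,r)$, so $J_\beta(r)>0$.
\item If $U(r)>1$ and $\beta<\beta_0$, then $J_\beta(r)>J_{\beta_0}(r)>0$.
\end{itemize}
In each case $w(U(r))>0$. Finally, for small $r$ we have $\beta-\beta_0\ge c$, so $J_\beta(r)\ge cr^{N+2}$ by \eqref{Jb}. This gives $w(M_0)>0$.
\end{proof}

The operator $\cL$ of Lemma \ref{lem:boch}, taken at $v=U$, acts on functions of $\xi$ as
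\begin{equation}\label{L0}
\cL_0\theta=\xi\theta''+\tfrac N2\theta'-2\xi\kappa\theta'-(\kappa+2\xi\kappa')\theta .
\end{equation}

\begin{lemma}\label{lem:super}
Let $0<\gamma<2$. After decreasing $\xi_0$, there is a smooth function $\theta$ on $[-\xi_0,\infty)$ such that
\[
\theta\asymp\Phi^\gamma/(\Phi')^2,\qquad\cL_0\theta\le-c\,\theta,\qquad\br\xi^{1/2}|\theta'|+\br\xi|\theta''|\le C\theta .
\]
\end{lemma}

\begin{proof}
We work in the variable $r$, in which
\[
\cL_0\theta=\frac1{2\varrho}(\varrho\theta_r)_r-(r\kappa)_r\,\theta,\qquad\varrho=r^{N-3}(U')^2 .
\]
Apply \eqref{LY} to $v=U_M$, with $\Phi=\Phi_{M_0}$ and $\si=0$, and differentiate at $M=M_0$. There $Y=0$ and $D^2G=I$. So $Y_0=\partial_MY$ solves $\cL_0Y_0=0$. Since $\Psi'(U)=2U''$, we find
\[
Y_0=2W/\varrho,\qquad W=r^{N-1}(U'z'-U''z),\qquad W'=(N-1)r^{N-3}|U'|z .
\]
Thus $W$ starts from $W(0)=0$, increases up to the zero of $z$ and then decreases. By the asymptotics of $U$ and $z$ it has a positive limit. Hence $W>0$ on $(0,\infty)$. As $Y_0(0)>0$, we get $Y_0\asymp(1+r)^2e^{2r}$ and $|(Y_0)_r|\le CY_0$.

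Let $\theta_0=\Phi^\gamma/(\Phi')^2$, which is comparable to a power of $1+r$ times $e^{(2-\gamma)r}$. Set
\[
\theta(r)=Y_0(r)\int_r^\infty\frac{2}{W(t)Y_0(t)}\int_0^tW(t')\theta_0(t')\,dt'\,dt .
\]
Because $\cL_0\theta=\frac1{2W}\big(WY_0(\theta/Y_0)_r\big)_r$, we have $\cL_0\theta=-\theta_0$. For large $t$ the inner integral is comparable to $\theta_0(t)$, since $\gamma<2$. The outer integral is then comparable to $\theta_0(r)/Y_0(r)$, since $\gamma>0$. So $\theta\asymp\theta_0$ and $|\theta_r|\le C\theta$, and the equation gives $|\theta_{rr}|\le C\theta$ for $r\ge1$.

The function $\theta$ is smooth and even in $r$, hence smooth in $\xi\ge0$. We extend it smoothly to negative $\xi$. By continuity the inequalities persist on $[-\xi_0,0]$ if $\xi_0$ is small.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AX} B. Andrews, C. Xiong, Gradient estimates via two-point functions for elliptic equations on manifolds, Adv. Math. 349 (2019), 1151--1197.
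\bibitem{BQ} D. Bakry, Z. Qian, Some new results on eigenvectors via dimension, diameter, and Ricci curvature, Adv. Math. 155 (2000), 98--153.
\bibitem{BMRV} T. Bartsch, R. Molle, M. Rizzi, G. Verzini, Normalized solutions of mass supercritical Schr\"odinger equations with potential, Comm. Partial Differential Equations 46 (2021), 1729--1756; arXiv:2008.07431.
\bibitem{BQZ} T. Bartsch, S. Qi, W. Zou, Normalized solutions to Schr\"odinger equations with potential and inhomogeneous nonlinearities on large smooth domains, Math. Ann. 390 (2024), 4813--4859.
\bibitem{B} J.-M. Bony, Principe du maximum dans les espaces de Sobolev, C. R. Acad. Sci. Paris 265 (1967), 333--336.
\bibitem{CGS} L. Caffarelli, N. Garofalo, F. Segala, A gradient bound for entire solutions of quasi-linear equations and its consequences, Comm. Pure Appl. Math. 47 (1994), 1457--1473.
\bibitem{CL} L. Caffarelli, W. Littman, Representation formulas for solutions to $\Delta u-u=0$ in $\R^n$, MAA Stud. Math. 23 (1982), 249--263.
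\bibitem{CJ} P. Carrillo, L. Jeanjean, Normalized solutions to mass supercritical Schr\"odinger equations with radial potentials, arXiv:2603.06390.
\bibitem{CDS} G. Cerami, G. Devillanova, S. Solimini, Infinitely many bound states for some nonlinear scalar field equations, Calc. Var. Partial Differential Equations 23 (2005), 139--168.
\bibitem{D} E. N. Dancer, New solutions of equations on $\R^n$, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 30 (2001), 535--563.
\bibitem{DY} E. N. Dancer, S. Yan, A singularly perturbed elliptic problem in bounded domains with nontrivial topology, Adv. Differential Equations 4 (1999), 347--368.
\bibitem{EP} P. Esposito, M. Petralla, Pointwise blow-up phenomena for a Dirichlet problem, Comm. Partial Differential Equations 36 (2011), 1654--1682.
\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.
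\bibitem{HT} J. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, Calc. Var. Partial Differential Equations 10 (2000), 49--84.
\bibitem{J} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633--1659.
\bibitem{KW} X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schr\"odinger equations, Adv. Differential Equations 5 (2000), 899--928.
\bibitem{Kr} P. Kr\"oger, On the spectral gap for compact manifolds, J. Differential Geom. 36 (1992), 315--330.
\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{Ma} A. Malchiodi, Some new entire solutions of semilinear elliptic equations on $\R^n$, Adv. Math. 221 (2009), 1843--1909.
\bibitem{Mo} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.
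\bibitem{MRV} R. Molle, G. Riey, G. Verzini, Normalized solutions to mass supercritical Schr\"odinger equations with negative potential, J. Differential Equations 333 (2022), 302--331.
\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, Anal. PDE 7 (2014), 1807--1838.
\bibitem{PV} D. Pierotti, G. Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, Calc. Var. Partial Differential Equations 56 (2017), Paper No. 133.
\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.
\bibitem{ST} J. Serrin, M. Tang, Uniqueness of ground states for quasilinear elliptic equations, Indiana Univ. Math. J. 49 (2000), 897--923.
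\bibitem{So} N. Soave, Normalized solutions to the NLS equation in the ball for any prescribed mass, arXiv:2609.15141.
\end{thebibliography}

\end{document}
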